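# One Hechler iteration suffices: a short proof of the Cummings–Shelah theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings and Shelah proved that, over a model of GCH, the cardinals $\mathfrak b(\lambda)$, $\mathfrak d(\lambda)$ and $2^\lambda$ can be prescribed at all regular $\lambda$ simultaneously, subject only to the restrictions provable in ZFC. Their proof uses a special "tail iteration" with three kinds of stages. We prove the full theorem with a single Hechler iteration that treats all regular cardinals alike. The product decomposition that their construction is designed to secure turns out to hold automatically on a dense set.

## 1. Introduction

Regular cardinals are always infinite. For $\lambda$ regular and $f,g\in{}^\lambda\lambda$, write $f<^*g$ if $f(\xi)<g(\xi)$ for all sufficiently large $\xi<\lambda$. Let $\mathfrak b(\lambda)$ be the least size of an unbounded subset of $({}^\lambda\lambda,<^*)$, and $\mathfrak d(\lambda)$ the least size of a dominating one.

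**Theorem** (Cummings–Shelah [2, §7]). *Assume GCH. Let $\lambda\mapsto(\beta(\lambda),\delta(\lambda),\mu(\lambda))$ be a class function from regular cardinals to triples of cardinals such that $\mu$ is non-decreasing and*
$$\lambda^+\le\beta(\lambda)=\operatorname{cf}\beta(\lambda)\le\operatorname{cf}\delta(\lambda)\le\delta(\lambda)\le\mu(\lambda),\qquad \operatorname{cf}\mu(\lambda)>\lambda .$$
*Then there is a class forcing that preserves ZFC, cardinals and cofinalities, and forces*
$$\mathfrak b(\lambda)=\beta(\lambda),\qquad \mathfrak d(\lambda)=\delta(\lambda),\qquad 2^\lambda=\mu(\lambda)$$
*for every regular $\lambda$.*

Monotonicity of $\mu$ is plainly necessary. In [2] it appears in the introduction rather than in the displayed theorem.

### Previous work

Easton [3] proved the result for $2^\lambda$ alone. Hechler [6] introduced iteration along a partial order to control the cofinal structure of $({}^\omega\omega,<^*)$. Cummings and Shelah extended Hechler's method to any one cardinal $\lambda=\lambda^{<\lambda}$, and then proved the global theorem. Later work includes internal consistency results by Friedman and Thompson [5] and preservation theorems for the one-cardinal iteration by Bağ and Fischer [1]. The proof in [2] is the only earlier proof of the full theorem that I know of.

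The difficulty is that the Easton product of the one-cardinal forcings does not work. If $\lambda$ is the successor of a singular cardinal or a non-Mahlo inaccessible, the product below $\lambda$ need not be $\lambda$-cc. It can add functions in ${}^\lambda\lambda$ that the forcing at $\lambda$ fails to dominate. So the forcing at $\lambda$ should depend on the forcing below $\lambda$, whereas Easton's argument for preserving cardinals requires a product.

Cummings and Shelah resolve this with *Easton tail iterations*, based on an idea they attribute to Magidor and Shelah. Such an iteration is built together with a system of dense subiterations that factor as products. There are three kinds of stages, each with its own domination argument:

- At successors of regulars, they use the ground-model forcing.
- At successors of singulars, they allow only *symmetric names*, whose values are independent of every bounded part of the earlier generic.
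- At inaccessibles, each condition carries an extra cardinal specifying the tail on which its names may depend.

### What is new

We iterate Hechler forcing along one well-founded class, with Easton support, ground-model stems and **no restriction on what earlier coordinates the names may use**. The new step is Lemma 4: for every regular $\kappa$, the product of the iteration up to $\kappa$ with the iteration above $\kappa$, both computed in $V$, is dense in the whole iteration.

That lemma rests on bounding names by means of a chain condition, a standard device also used in [2, §7] to prove domination. Here it gives the factorization itself, because enlarging the names in a Hechler condition strengthens the condition. Tail iterations, symmetric names, the extra cardinal coordinate and the division into cases all disappear. The one-cardinal theorem is not needed either, and no result of [2] is used.

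### Conventions

Forcings are preorders with a largest element, and $q\le p$ means that $q$ is stronger. A forcing is *$\kappa^+$-closed* if descending sequences of length $<\kappa^+$ have lower bounds.

A *$\lambda$-name* over a set forcing $Q$ is a nice name $\dot f$ for a function $\lambda\to\lambda$. For each $\xi<\lambda$ it specifies a maximal antichain of $Q$ whose members are labelled by the values $<\lambda$ that they assign to $\dot f(\xi)$. Every name forced to be a function $\lambda\to\lambda$ is equivalent to a $\lambda$-name. A $\lambda$-name over a complete suborder of $Q$ is also one over $Q$.

Besides basic set forcing and the $\Delta$-system lemma, we use one general fact about class forcing. A class forcing is *pretame* if, for every condition $p$ and every set-indexed sequence of dense classes $D_\xi$, there are $q\le p$ and a sequence of sets $d_\xi\subseteq D_\xi$, each predense below $q$. By Collection, it suffices to check this for dense open classes.

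**Fact** (Stanley; see [4, Chapter 2], [7]). *A pretame forcing over a model of ZFC satisfies the forcing theorem, and its generic extensions satisfy ZF without Power Set.*

## 2. The forcing

Assume the hypotheses of the Theorem, and put $S_\lambda=[\delta(\lambda)]^{<\beta(\lambda)}$. By GCH, for every regular $\lambda$,
$$\lambda^{<\lambda}=\lambda,\qquad |S_\lambda|=\delta(\lambda),\qquad \mu(\lambda)^\lambda=\mu(\lambda).$$

Let $I$ be the class of triples $i=(\lambda,x,\eta)$ with $\lambda$ regular, $x\in S_\lambda$ and $\eta<\mu(\lambda)$. Write $\lambda_i$ for the first entry of $i$. Define
$$(\lambda,x,\eta)\prec(\lambda',x',\eta')\iff \lambda<\lambda'\ \text{ or }\ \bigl(\lambda=\lambda',\ x\subseteq x',\ \sup x<\sup x'\bigr).$$
This is a well-founded strict partial order in which each point has only a set of predecessors. For $J\subseteq I$ put
$$J_i=\{j\in J:j\prec i\},\qquad J^{\le\kappa}=\{j\in J:\lambda_j\le\kappa\},\qquad J^{>\kappa}=J\setminus J^{\le\kappa}.$$
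Call $A\subseteq J$ *initial* in $J$ if $J_i\subseteq A$ for all $i\in A$. In a recursion or induction *on $J$*, we assume the result for all $J_i$ with $i\in J$. This is legitimate because $\prec$ is well-founded.

**Definition.** For each set $J\subseteq I$, define $P(J)$ by recursion on $J$. A condition is a function $p$ with $\operatorname{dom}p\subseteq J$ such that:

1. $|(\operatorname{dom}p)^{\le\theta}|<\theta$ for every regular $\theta$.
2. For $i\in\operatorname{dom}p$ we have $p(i)=(s^p_i,\dot f^p_i)$. The *stem* $s^p_i$ is a partial function from $\lambda_i$ to $\lambda_i$ of size $<\lambda_i$, and the *promise* $\dot f^p_i$ is a $\lambda_i$-name over $P(J_i)$.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and the following holds for every $i\in\operatorname{dom}p$:

> $(*)_i$ We have $s^q_i\supseteq s^p_i$, and $q\restriction J_i$ forces in $P(J_i)$ that $\dot f^q_i\ge\dot f^p_i$ everywhere and that $s^q_i(\xi)\ge\dot f^p_i(\xi)$ for all $\xi\in\operatorname{dom}s^q_i\setminus\operatorname{dom}s^p_i$.

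If $A$ is initial in $J$ and $i\in A$, then $A_i=J_i$. So the requirements at $i$, including $(*)_i$, mean the same in $P(A)$ as in $P(J)$. In particular $q\restriction J_i\in P(J_i)$, and restriction to $J_i$ preserves $\le$. Transitivity follows by induction: if $r\le q\le p$, then $r\restriction J_i\le q\restriction J_i$ forces the inequalities for both pairs, and these imply the inequalities for $r$ and $p$. The largest condition is $\emptyset$.

**Lemma 1.** *Let $A$ be initial in $J$. Then $P(A)=\{p\in P(J):\operatorname{dom}p\subseteq A\}$, with the induced order. If $p\in P(J)$ and $r\le p\restriction A$ in $P(A)$, then $r\cup p\restriction(J\setminus A)$ extends both $r$ and $p$. Hence $P(A)$ is a complete suborder of $P(J)$.*

*Proof.* The first assertion was just observed. For the second, $(*)_i$ involves only coordinates in $A$ when $i\in A$, and it is trivial when $i\notin A$ because $p(i)$ is unchanged. Thus restriction to $A$ is a projection that fixes $P(A)$, which gives the third. ∎

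**Lemma 2.** *Let $\kappa$ be regular and $J\subseteq I$ a set.*

*(a) If $J\subseteq I^{\le\kappa}$, then $P(J)$ is $\kappa^+$-cc and $|P(J)|\le\mu(\kappa)$.*

*(b) If $J\subseteq I^{>\kappa}$, then $P(J)$ is $\kappa^+$-closed.*

*Proof.* (a) Domains have size $<\kappa$, and there are at most $\kappa^{<\kappa}=\kappa$ ways to assign stems to a fixed domain. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two with the same stems at all common coordinates. These are compatible: take the union of the domains and, at common coordinates, a name for the pointwise maximum of the two promises.

For the size, use induction on $J$. Since $\mu$ is non-decreasing, $|J|\le\mu(\kappa)$. By the chain condition and the induction hypothesis, there are at most $\mu(\kappa)^\kappa=\mu(\kappa)$ possible promises at each coordinate. So $|P(J)|\le\mu(\kappa)^{<\kappa}=\mu(\kappa)$.

(b) Use induction on $J$. Let $\langle p_\alpha:\alpha<\gamma\rangle$ be descending, with $\gamma<\kappa^+$. Define $q$ on the union of the domains. At each $i$, take the union of the stems and a name for the pointwise supremum of the promises that occur at $i$.

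Requirement 1 is vacuous for $\theta\le\kappa$ and holds by regularity for $\theta>\kappa$. The stem at $i$ has size $<\lambda_i$ because $\lambda_i>\kappa$ is regular. The supremum is forced to have values $<\lambda_i$ because $P(J_i)$, being $\kappa^+$-closed, adds no $\kappa$-sequences of ordinals. So $q$ is a condition.

We check $(*)_i$ for $q$ and all $p_\alpha$ with $i\in\operatorname{dom}p_\alpha$, by $\prec$-induction on $i$. Inductively, $q\restriction J_i\le p_\alpha\restriction J_i$ for all $\alpha$. The inequality between promises is clear. If $\xi\in\operatorname{dom}s^q_i\setminus\operatorname{dom}s^{p_\alpha}_i$, then $\xi\in\operatorname{dom}s^{p_{\alpha'}}_i$ for some $\alpha'>\alpha$. So $p_{\alpha'}\restriction J_i$, and hence $q\restriction J_i$, forces $s^q_i(\xi)\ge\dot f^{p_\alpha}_i(\xi)$. ∎

Put $\mathbb P_\kappa=P(I^{\le\kappa})$. The forcing that proves the Theorem is
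$$\mathbb P=\bigcup_{\kappa\text{ regular}}\mathbb P_\kappa .$$

## 3. Factorization

We first recall Easton's lemma [3], with its usual proof.

**Lemma 3** (Easton). *Let $R$ be a $\kappa^+$-cc set forcing and $Q$ a $\kappa^+$-closed set or class forcing. Let $D_\xi$ $(\xi<\kappa)$ be dense open in $R\times Q$. Then every $u\in Q$ has an extension $v$ for which there are maximal antichains $E_\xi$ of $R$ with $E_\xi\times\{v\}\subseteq D_\xi$ for all $\xi<\kappa$.*

*Proof.* For a single $D_\xi$, recursively choose $(e_\alpha,v_\alpha)\in D_\xi$ with the $v_\alpha$ descending below $u$ and the $e_\alpha$ pairwise incompatible, until the $e_\alpha$ form a maximal antichain. Closure and density allow each step below $\kappa^+$, and the chain condition stops the recursion before $\kappa^+$. Every lower bound of the $v_\alpha$ works for $D_\xi$. Now treat the $\kappa$ many $D_\xi$ in turn, and take a lower bound.

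If $Q$ is a proper class, first replace it by $Q\cap V_\theta$, so that no global choice is needed. By Replacement, we can take $\theta$ of cofinality $\kappa^+$ such that $V_\theta$ contains $u$ and is closed under finding the lower bounds and the extensions in the $D_\xi$ used above. ∎

In the next lemma, $P(U)$ is the forcing obtained by applying the Definition to $U$ alone. Its promises do not refer to $L$.

**Lemma 4** (Factorization). *Let $\kappa$ be regular, $J\subseteq I$ a set, $L=J^{\le\kappa}$ and $U=J^{>\kappa}$. Then $(a,u)\mapsto a\cup u$ is an isomorphism of $P(L)\times P(U)$ onto a dense suborder of $P(J)$.*

*Proof.* Use induction on $J$. For $i\in L$ we have $J_i=L_i$. For $i\in U$ we have $J_i=L\cup U_i$, so by induction we may regard $P(L)\times P(U_i)$ as a dense suborder of $P(J_i)$.

*The map is an order embedding.* Let $i\in U$. As a factor of a dense product, $P(U_i)$ is a complete suborder of $P(J_i)$. So $\lambda_i$-names over $P(U_i)$ are $\lambda_i$-names over $P(J_i)$. An inequality involving only such names and ordinals is forced by $a\cup(u\restriction U_i)$ in $P(J_i)$ exactly when it is forced by $u\restriction U_i$ in $P(U_i)$. Therefore $a\cup u\in P(J)$, and $a'\cup u'\le a\cup u$ if and only if $a'\le a$ and $u'\le u$.

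*Its range is dense.* Let $p\in P(J)$. Fix $i\in U\cap\operatorname{dom}p$ and $\xi<\lambda_i$. By Lemmas 2 and 3, for densely many $v\in P(U_i)$ there is a maximal antichain $E$ of $P(L)$ such that $e\cup v$ decides $\dot f^p_i(\xi)$ for each $e\in E$. Since $|E|\le\kappa<\lambda_i$, the decided values have a bound $\gamma_v<\lambda_i$, and
$$v\Vdash_{P(J_i)}\dot f^p_i(\xi)\le\gamma_v .$$
Choose a maximal antichain of such $v$, and label each $v$ by $\gamma_v$. Doing this for every $\xi$ gives a $\lambda_i$-name $\dot h_i$ over $P(U_i)$ such that
$$\Vdash_{P(J_i)}\ \dot f^p_i\le\dot h_i\ \text{ everywhere.}$$
Let $u=\langle(s^p_i,\dot h_i):i\in U\cap\operatorname{dom}p\rangle\in P(U)$. Then $(p\restriction L)\cup u\le p$, since we have kept the stems and only enlarged the promises. ∎

The preservation argument is now the same as for Easton's product. If $G$ is $\mathbb P$-generic and $A$ is a set initial in $I$, write $G\restriction A=G\cap P(A)$. This is $P(A)$-generic by Lemma 1. Write $G_\kappa=G\cap\mathbb P_\kappa$.

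**Lemma 5.** *$\mathbb P$ preserves ZFC, cofinalities and cardinals. If $\kappa$ is regular in $V$, $X\in V$, and $f:\kappa\to X$ lies in $V[G]$, then $f\in V[G_\kappa]$, and the range of $f$ is contained in some $Y\subseteq X$ with $Y\in V$ and $|Y|^V\le\kappa$.*

*Proof.* Let $\mathbb Q_\kappa$ be the increasing union of the forcings $P(I^{>\kappa}\cap I^{\le\theta})$ for regular $\theta$. It is $\kappa^+$-closed by Lemma 2, and $\mathbb P_\kappa\times\mathbb Q_\kappa$ is dense in $\mathbb P$ by Lemma 4.

Let $D_\xi$ $(\xi<\kappa)$ be dense open subclasses of $\mathbb P$. By Lemma 3, there are densely many conditions $a\cup v$ for which there are maximal antichains $E_\xi$ of $\mathbb P_\kappa$ with
$$d_\xi:=\{e\cup v:e\in E_\xi\}\subseteq D_\xi\qquad(\xi<\kappa).\tag{1}$$
Each $d_\xi$ is predense below $v$. Since $\kappa$ was an arbitrary regular cardinal, $\mathbb P$ is pretame and the Fact applies.

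Now let $\tau$ name $f$. Let $D_\xi$ consist of the conditions that force $\tau(\xi)=\check x$ for some $x\in X$, or force that $\tau$ is not a function $\kappa\to X$. By genericity, (1) holds for some $v\in G$. Then $f(\xi)$ is the value forced by $e\cup v$, where $e$ is the member of $E_\xi$ in $G_\kappa$. The table of forced values, indexed by pairs $(\xi,e)$, lies in $V$ and has size at most $\kappa$. This proves both assertions about $f$.

Every name mentions only a set of conditions, so $V[G]=\bigcup_\kappa V[G_\kappa]$, and every set in $V[G]$ can be well-ordered. All subsets of $\kappa$ in $V[G]$ lie in $V[G_\kappa]$, so Power Set holds.

Finally, suppose that a regular $\lambda$ of $V$ has cofinality $\kappa<\lambda$ in $V[G]$. Then $\kappa$ is regular in $V$. The range of a cofinal map $\kappa\to\lambda$ is covered by a ground-model subset of $\lambda$ of size at most $\kappa$, and so is bounded, a contradiction. Thus cofinalities, and hence cardinals, are preserved. ∎

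## 4. The generic functions

For $i\in I$ let $g_i=\bigcup\{s^p_i:p\in G,\ i\in\operatorname{dom}p\}$. If $A$ is a set initial in $I$ and $i\in A$, then $g_i\in V[G\restriction A]$.

**Lemma 6.** *Let $i\in I$ and $\lambda=\lambda_i$. Then $g_i\in{}^\lambda\lambda$, and:*

*(a) If $f\in{}^\lambda\lambda\cap V[G\restriction I_i]$, then $f<^*g_i$.*

*(b) If $A$ is a set initial in $I$, $i\notin A$, and $f\in{}^\lambda\lambda\cap V[G\restriction A]$, then $g_i(\xi)>f(\xi)$ for unboundedly many $\xi<\lambda$.*

*Proof.* Any condition can be extended to have $i$ in its domain, using an empty stem and the zero promise. We consider only such conditions.

We prove totality and (b) together. Replacing $A$ by $A\cup I_i$, assume $I_i\subseteq A$. Let $\dot f$ be a $\lambda$-name over $P(A)$, let $p\in\mathbb P$, and let $\xi\in\lambda\setminus\operatorname{dom}s^p_i$. Choose $r\le p\restriction A$ in $P(A)$ below a member of the antichain for $\dot f(\xi)$ and below a member of the antichain for $\dot f^p_i(\xi)$. The latter member lies in $P(I_i)$, so $r\restriction I_i$ extends it too.

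Let $\gamma<\lambda$ exceed both labels. Form $r\cup p\restriction(I\setminus A)$ and add the pair $(\xi,\gamma)$ to its stem at $i$. The result extends $p$ and forces $g_i(\xi)=\gamma>\dot f(\xi)$. Since $\xi$ was any point outside the bounded set $\operatorname{dom}s^p_i$, genericity gives totality and (b).

For (a), let $\dot f$ be a $\lambda$-name for $f$ over $P(I_i)$. We can always enlarge the promise at $i$, so $G$ contains some $p$ for which $\dot f^p_i>\dot f$ everywhere is forced. By $(*)_i$, we have $g_i(\xi)>f(\xi)$ for all $\xi\notin\operatorname{dom}s^p_i$. ∎

## 5. Proof of the Theorem

Fix a regular $\lambda$. Write $\beta,\delta,\mu$ for its three prescribed values and $S$ for the ground-model set $S_\lambda$. Work in $V[G]$. For $x\in S$ put
$$g_x=g_{(\lambda,x,0)},\qquad A_x=I_{(\lambda,x,0)} .$$
Each $A_x$ is initial in $I$, and $x\subseteq y$ implies $A_x\subseteq A_y$.

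**Claim.** *For every $f\in{}^\lambda\lambda$ there is $x_f\in S$ with $f\in V[G\restriction A_{x_f}]$.*

*Proof.* By Lemma 5, $f$ has a $\lambda$-name over $\mathbb P_\lambda$. By Lemma 2(a), its antichains contain at most $\lambda$ conditions in all, and the union $W\in V$ of their domains has size at most $\lambda$. Let
$$z=\bigcup\{x:(\lambda,x,\eta)\in W\text{ for some }\eta\}.$$
Since $\lambda<\beta=\operatorname{cf}\beta\le\operatorname{cf}\delta$, we have $|z|<\beta$ and $\sup z<\delta$. Put $x_f=z\cup\{(\sup z)+1\}\in S$. Then $W\subseteq A_{x_f}$, so by Lemma 1 the name is a $\lambda$-name over $P(A_{x_f})$. ∎

Fix such an $x_f$ for each $f$. The two parts of Lemma 6 give, for $y\in S$ and $\alpha<\delta$,
$$x_f\subseteq y\ \Longrightarrow\ f<^*g_y,\tag{2}$$
$$g_{\{\alpha\}}<^*f\ \Longrightarrow\ (\lambda,\{\alpha\},0)\in A_{x_f}\ \Longrightarrow\ \alpha\in x_f.\tag{3}$$

**The dominating number.** By (2), $\{g_y:y\in S\}$ is dominating, so $\mathfrak d(\lambda)\le\delta$. If $F$ is dominating, then (3) gives $\delta=\bigcup_{f\in F}x_f$. A union of fewer than $\delta$ sets of size $<\beta$ has size $<\delta$, because either $\beta<\delta$, or $\beta=\delta$ is regular. So $|F|\ge\delta$, and $\mathfrak d(\lambda)=\delta$.

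**The bounding number.** If $f$ bounded $\{g_{\{\alpha\}}:\alpha<\beta\}$, then (3) would give $\beta\subseteq x_f$, which is impossible. So $\mathfrak b(\lambda)\le\beta$.

The infinite cardinal $\kappa=\mathfrak b(\lambda)$ is regular. Otherwise we could split an unbounded family of size $\kappa$ into fewer than $\kappa$ smaller families, bound each, and bound the bounds. Suppose $\kappa<\beta$, and let $F$ be unbounded of size $\kappa$. By Lemma 5, $\{x_f:f\in F\}$ is contained in a ground-model set $Y\subseteq S$ of size at most $\kappa$. Then $y=\bigcup Y\in S$, and $g_y$ bounds $F$ by (2), a contradiction. So $\mathfrak b(\lambda)=\beta$.

**The power set.** Every subset of $\lambda$ lies in $V[G_\lambda]$. By Lemma 2(a), there are in $V$ at most $\mu^\lambda=\mu$ many $\lambda$-names over $\mathbb P_\lambda$, so $2^\lambda\le\mu$. Conversely, let $i=(\lambda,\emptyset,\eta)$ and $j=(\lambda,\emptyset,\zeta)$ for distinct $\eta,\zeta<\mu$. Lemma 6(b), with $A=I_j\cup\{j\}$ and $f=g_j$, shows that $g_i\ne g_j$. So $2^\lambda=\lambda^\lambda\ge\mu$.

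Together with Lemma 5, this proves the Theorem. ∎
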